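\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\tU}{\widetilde U}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}}
\title{Growth of the Yellowstone Permutation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine the growth of the Yellowstone permutation, the greedy sequence in
which each term has a common factor with the term two places back and none with
the previous term. Every large prime $p$ enters in the pattern
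$2p,*,p,*,\kappa p$. All terms other than $p$ and $\kappa p$ satisfy
$a_n=n+O(n/\log n)$, and the even ones satisfy
$a_n=n-(\frac12+o(1))n/\log n$. The alternation law conjectured by Applegate,
Havermann, Selcoe, Shevelev, Sloane and Zumkeller holds at all but
$o(N/\log N)$ of the first $N$ indices.
\end{abstract}

\section{Introduction}

The Yellowstone permutation, Zumkeller's sequence A098550 \cite{oeis}, starts
with $a_1=1$, $a_2=2$, $a_3=3$. For $n\ge4$, the term $a_n$ is the least unused
positive integer with $\gcd(a_n,a_{n-2})>1$ and $\gcd(a_n,a_{n-1})=1$:
\[
1,2,3,4,9,8,15,14,5,6,25,12,35,16,7,10,21,\ldots.
\]
Interchanging the two conditions leads to the Enots--Wolley sequence.

One asks two things about such a sequence: which integers occur, and when.
The first question was answered for the Yellowstone sequence by Applegate et
al.\ \cite{yellowstone}, who showed that every positive integer occurs, and
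recently for the Enots--Wolley sequence by Nichols
\cite{nichols-capped,nichols}. The second has been answered for the EKG
sequence, whose rule has no coprimality condition. There Lagarias, Rains and
Sloane proved linear bounds \cite{lrs}, and Hofman and Pilipczuk found the
leading asymptotics \cite{hp}. In the EKG sequence, once a term is selected
through a prime, all smaller multiples of that prime have occurred. A
coprimality condition destroys this property.

From $10^8$ computed terms, Applegate et al.\ proposed a detailed model of the
Yellowstone permutation \cite[\S3]{yellowstone}. Their \emph{Hypothesis A} says
that, from the $213$th term on, even and odd composite terms alternate, except
in blocks
\[
2p,\quad\text{odd},\quad p,\quad\text{even},\quad\kappa p,
\]
where $p$ is prime and $\kappa$ is the least odd prime not dividing the fourth
term. From this they derived, heuristically, the curves on which the terms lie.
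They left all these statements open, together with the question whether the
primes occur in increasing order. We know of no later proof, even of
first-order growth.

Following them, call $a_n$ a \emph{geyser} if $a_{n-2}$ is prime. Call an
integer \emph{ordinary} if it is composite and not a geyser. Let $\Gamma(x)$ be
the number of geysers of size at most $x$, and put
\[
f_E(x)=x-\frac{x}{2\log x},\qquad f_C(x)=x+\frac{x}{2\log x}+2\Gamma(x).
\]

\begin{theorem}[Growth law]\label{thm:main}
Fix $A>0$ and put $\varepsilon(n)=n/(\log n\,(\log\log n)^A)$.
\begin{enumerate}
\item For every sufficiently large prime $p$, the first three multiples of $p$
in the sequence are $a_{n-2}=2p$, $a_n=p$ and $a_{n+2}=\kappa p$, where
$\kappa$ is the least integer $\ge3$ coprime to $a_{n+1}$. These primes occur
in increasing order.
\item Every ordinary term with $n$ sufficiently large satisfies
\[
f_E(n)-\varepsilon(n)\le a_n\le f_C(n)+\varepsilon(n).
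\]
If it is even, then $|a_n-f_E(n)|\le\varepsilon(n)$.
\item All but $O_A(\varepsilon(N))$ of the odd ordinary terms with $n\le N$
satisfy $|a_n-f_C(n)|\le\varepsilon(n)$.
\item For all but $O_A(\varepsilon(N))$ indices $n\le N$, either $a_n$ is prime
or $a_{n-1}$ and $a_n$ have opposite parity.
\end{enumerate}
\end{theorem}

Part 1 gives $\Gamma(x)\le\pi(x/3)+O(1)$. Hence every ordinary term is
$n+O(n/\log n)$, and the even terms show that this error is best possible. The
primes lie along $\frac12f_E$ and the geysers along $\frac\kappa2f_E$. Parts 1
and 4 give Hypothesis A outside a set of indices that is sparse even compared
with the primes.

The curve $f_E$ is the one predicted in \cite{yellowstone}, to second order.
If each multiplier $\kappa$ has a limiting frequency, as assumed there, then
$f_C$ reduces to the predicted curve as well. We do not prove that these
frequencies exist, and we do not exclude a sparse infinite set of exceptions to
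Hypothesis A.

\section{Preliminaries and the greedy rule}

\subsection{Parents, masks and prime debuts}

Write $U_t=\{a_k:k\le t\}$. For $k\ge4$, \emph{step $k$} has \emph{value}
$a_k$, \emph{mask} $a_{k-1}$ and \emph{parent} $a_{k-2}$. The primes dividing
the parent are \emph{offered} at that step. Consecutive terms are coprime, so
an offered prime never divides the mask. The \emph{greedy rule} says:
\begin{quote}
if $v<a_k$ is divisible by a prime offered at step $k$ and is coprime to the
mask, then $v\in U_{k-1}$.
\end{quote}
An index $k$ is an \emph{odd pair} if $a_{k-1}$ and $a_k$ are both odd. Let
$g(t)$ count the odd pairs $k\le t$. No two even terms are adjacent, so $U_t$
has $(t-g(t))/2+O(1)$ even elements.

A prime \emph{debuts} in the first term that it divides. The next lemma is
essentially in \cite{yellowstone}; compare \cite{lrs,nichols}.

\begin{lemma}[Debuts]\label{lem:debut}
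Primes debut in increasing order. If $p$ debuts at step $k$, then $a_k=bp$,
where $b$ is the least offered prime. Moreover $a_k\ll k^2\log^2k$.
\end{lemma}
\begin{proof}
Let $Q$ be the least prime dividing no earlier term. Then $bQ$ is a candidate,
so $a_k\le bQ$. If $p$ debuts, then $a_k\ge bp\ge bQ$, so $p=Q$ and $a_k=bp$.
Thus at most one prime debuts per step, in increasing order, and
$b<Q\ll k\log k$ at every step.
\end{proof}

\subsection{Notation and classical sieve estimates}

Throughout, $N$ is large and $L=\log\log N$. We write $o_*(X)$ for a quantity
that is $O_B(X/L^B)$ for every fixed $B$. This notation absorbs powers of $L$,
and is unchanged if $N$ is replaced by $N'$ with $\log N'\asymp\log N$. Implied
constants may depend on an exponent $A\ge1$ once it has been fixed. All
estimates are uniform in the times, thresholds and intervals that occur.

Terms of index at most $10N$ are at most $N^3$. An integer $M\le N^{10}$ has
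$O(\log N/L)$ distinct prime factors. For a set $R$ of primes put
\[
\sigma(R)=\sum_{r\in R}\frac1r,\qquad \Pi(R)=\prod_{r\in R}\Bigl(1-\frac1r\Bigr).
\]
An integer is \emph{$Z$-rough} if it has no prime factor $\le Z$. Its
\emph{$Z$-smooth part} is its largest divisor composed of primes $\le Z$.

We use Mertens' estimates, the prime number theorem with error
$O(x/\log^2x)$, and two standard consequences of Selberg's sieve and the linear
sieve \cite[Chapters 3 and 8]{hr}.
\begin{itemize}
\item[(S1)] If $S$ is a set of primes $\le N^{1/10}$, an interval of length
$X\ge N^{1/4}$ contains $O(X\,\Pi(S))$ integers with no prime factor in $S$. In
particular it contains $O(X/\log N)$ primes.
\item[(S2)] If $X$ is large and $2\le Z\le X^{1/3}$, an interval of length $X$
contains $\asymp X/\log Z$ integers that are $Z$-rough.
\end{itemize}

\begin{lemma}[Forced multiples]\label{lem:forced}
If $M\le N^{10}$, an interval of length $X\ge\log^6N$ contains $\gg X/L$
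integers coprime to $M$.

If $r$ is offered at a step $k\le10N$, and $I\subset(0,a_k)$ is an interval of
length $X\ge2r\log^6N$, then $U_k\cap I$ contains $\gg X/(rL)$ multiples of
$r$. If the mask is odd, the same holds for even multiples.
\end{lemma}
\begin{proof}
Use (S2) with $Z=\log^2N$. The prime factors of $M$ above $Z$ remove only
$O((X/Z+1)\log N)=o(X/L)$ further integers. For the other assertions, apply the
greedy rule to $ru$ or $2ru$ with $u$ coprime to the mask.
\end{proof}

A \emph{window} is an interval $I=(y_0,y_0+X]\subset(0,N^{1.1}]$ with
$X\ge N^{0.9}$.

\begin{lemma}[Sparse sets of primes]\label{lem:sparse}
Let $I$ be a window of length $X$, let $R$ be a set of primes, and put
$R'=R\cap[1,N^{0.6}]$ and $\sigma=\sigma(R')$.
\begin{enumerate}
\item[(a)] If $\cE\subset I$ contains at least $\beta X/r$ multiples of each
$r\in R'$, then $\min(\sigma,1)\ll|\cE|/(\beta^2X)$.
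\item[(b)] If $\sigma\le1$, then $I$ contains $O(\sigma X/\log N)$ composite
numbers with all prime factors in $R$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $w(v)$ count the primes of $R'$ dividing $v\in I$. At most two of them
exceed $N^{0.4}$. Expanding the square over the others gives
$\sum_{v\in I}w(v)^2\ll X(\sigma+\sigma^2)$. Now apply Cauchy--Schwarz to
$\beta X\sigma\le\sum_{v\in\cE}w(v)$.

(b) Such a number is $ru$ with $r\in R'$ and $r\le N^{0.55}$. The cofactor lies
in an interval of length $X/r\ge N^{1/4}$, and avoids the set $S$ of primes
$\le N^{1/10}$ outside $R$. Since $\Pi(S)\ll1/\log N$, the claim follows from
(S1).
\end{proof}

Put $z=\exp(\sqrt L)$ and $\Lambda=\exp(L^{0.9})$. Both are $(\log N)^{o(1)}$,
and $z^{-1/2}=o_*(1)$. Rankin's trick gives
\begin{equation}\label{eq:rankin}
\sum_{\substack{d>\Lambda\\ d\ z\text{-smooth}}}\frac1d
\le\Lambda^{-1/\log z}\prod_{p\le z}\bigl(1-p^{-1+1/\log z}\bigr)^{-1}=o_*(1).
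\end{equation}
Call $v$ \emph{tame} if its $z$-smooth part is at most $\Lambda$ and its prime
factors above $z$ have reciprocal sum at most $z^{-1/2}$.

\begin{lemma}[Most integers are tame]\label{lem:tame}
All but $o_*(X)$ integers in a window of length $X$ are tame.
\end{lemma}
\begin{proof}
An integer failing the first condition has a $z$-smooth divisor in
$(\Lambda,\Lambda z]$, so \eqref{eq:rankin} applies. For the second, the
reciprocal sums total at most
$\sum_{z<s\le N^{1.1}}(X/s+1)/s\ll X/z$ over the window.
\end{proof}

\subsection{Up-crossings}

An \emph{up-crossing} of $y$ is a step whose parent is at most $y$ and whose
value exceeds $y$. Counting crossings prime by prime is an idea from the study
of the EKG sequence \cite{lrs,hp}, where a prime can account for only one
up-crossing of a given level. To cope with masks we use the skew Bollob\'as
theorem, due to Frankl \cite{frankl}: if $A_1,B_1,\ldots,A_m,B_m$ are sets of
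size at most $w$, with $A_i\cap B_i=\varnothing$ and
$A_j\cap B_i\ne\varnothing$ for $i<j$, then $m\le\binom{2w}{w}$.

\begin{lemma}[Few up-crossings per prime]\label{lem:cross}
For each prime $q$ and each $y$, at most $N^{o(1)}$ steps $k\le10N$ are
up-crossings of $y$ at which $q$ is offered.
\end{lemma}
\begin{proof}
List these steps as $k_1<\cdots<k_m$. Let $A_i$ and $B_i$ be the sets of prime
factors of the parent and the mask of step $k_i$; they are disjoint. Let $i<j$.
The parent $v$ of step $k_j$ is not $a_{k_i-1}$, which is coprime to $q$, and
is not $a_{k_i}$, which exceeds $y$. So $v$ is still unused at step $k_i$. As
$q\mid v$ and $v<a_{k_i}$, the greedy rule forces $A_j\cap B_i\ne\varnothing$.
Hence $m\le4^w$ with $w\ll\log N/L$.
\end{proof}

\section{Proof outline}

Section~\ref{sec:bulk} shows that $U_N$ nearly equals $\{1,\ldots,N\}$. A sieve
argument shows that the common-factor condition hardly affects a typical step:
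its value is close to the least unused integer coprime to the mask. We average
this statement against a doubly stochastic kernel on coprime residue classes
and obtain a potential that is almost nonincreasing. A weighted count of
integers forced into the history is also the central device of \cite{nichols}.
The potential is in the spirit of the quadratic Lyapunov functions of queueing
theory \cite{te}.

We then pass from almost all terms to all terms. Section~\ref{sec:primes}
treats the even numbers and the primes. Section~\ref{sec:ceiling} shows that no
ordinary term runs ahead, because the primes able to produce such a term are
too sparse to sustain themselves. Section~\ref{sec:floor} uses
Lemma~\ref{lem:cross} to show that no composite number is left behind. This
gives $a_n\sim n$ for ordinary terms.

In Section~\ref{sec:fronts} we repeat the argument at the scale $W$ of the
largest displacement $|a_n-n|$. At that scale the even and the odd terms form
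two sharp fronts, and almost every odd pair is caused by a prime. This locates
both fronts with error $o(W)$. Section~\ref{sec:end} deduces that
$W\ll N/\log N$, and the theorem follows.

\section{The bulk of the sequence}\label{sec:bulk}

\subsection{Removing very large terms}

\begin{lemma}[Very large terms are rare]\label{lem:large}
Only $o_*(N)$ elements of $U_N$ exceed $NL^3$.
\end{lemma}
\begin{proof}
If a prime $p\ge\log^7N$ debuts by time $N$, then Lemmas~\ref{lem:debut} and
\ref{lem:forced} put $\gg p/L$ integers in $U_N$. So all primes dividing
elements of $U_N$ are $O(NL)$, and $O(NL/\log N)$ steps $k\le N$ have a prime
parent.

For $\lambda\ge L^3$, let $\nu(\lambda)$ count the steps $k\le N$ with
$a_k>\lambda N$, and let $R$ be the set of primes offered at them. For any
$\lambda'$, the parent of such a step is prime, or exceeds $\lambda'N$, or is a
composite number $\le\lambda'N$ with all prime factors in $R$. We bound the
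third class.

If $\lambda\le\log^{20}N$, take $\lambda'=\lambda\sqrt{\log N}$.
Lemmas~\ref{lem:forced} and \ref{lem:sparse}(a), applied in $(0,\lambda N]$,
give $\sigma(R\cap[1,N^{0.6}])\ll L^2/\lambda$. By Lemma~\ref{lem:sparse}(b)
the class has $O(NL^2/\sqrt{\log N})$ members.

If $\lambda>\log^{20}N$, take $\lambda'=\lambda^{3/2}$. Every $r\in R$ now has
$\gg\lambda N/(rL)$ multiples in $U_N$, so $\sigma(R)\ll(\log N)/\lambda$. The
class has at most $\lambda'N\sigma(R)^2\ll N/\log^8N$ members.

In both cases $\nu(\lambda)\le\nu(\lambda')+O(NL^2/\sqrt{\log N})$. After
$O(L)$ iterations $\lambda$ exceeds $N^2$, and then $\nu(\lambda)=0$.
\end{proof}

\subsection{Removing the common-factor condition}

Fix a window $I=(y_0,y_0+X]$. A step $k\le10N$ is \emph{regular} if its parent,
mask and value lie in $I$. For such a step, let $m_k$ count the integers
$v\in I\setminus U_k$ with $v<a_k$ that share no prime $\le z$ with the mask.

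\begin{lemma}[Few integers are passed over]\label{lem:missed}
The sum of $m_k$ over the regular steps is $o_*(X^2)$.
\end{lemma}
\begin{proof}
There are $O(X)$ regular steps and $m_k\ll X$, so by Lemma~\ref{lem:tame} we may
ignore steps whose mask is not tame. Cut $I$ into $\lceil z\rceil$ equal pieces
$(y,y']$. Cut time into $O(z)$ blocks, each containing at most $X/z$ terms from
$I$. Give step $k$ the label $(t,y,d)$, where $t$ ends its block, $(y,y']$
contains $a_k$, and $d$ is the $z$-smooth part of its mask. Then
\[
m_k\le|V|+O(X/z),\qquad V=\{v\in I\setminus U_t: v\le y,\ \gcd(v,d)=1\}.
\]
There are $(\log N)^{o(1)}$ labels, so we may also ignore labels carried by
fewer than $X/\sqrt{\log N}$ steps. It remains to show that $|V|=o_*(X)$ for
every other label.

Split the primes $\le N^{1/10}$ into the set $S$ of those offered at some step
with this label and its complement $S'$. The parents of these steps are
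distinct and avoid $S'$, so (S1) gives $\Pi(S')\gg1/\sqrt{\log N}$. Hence
$\Pi(S)\ll1/\sqrt{\log N}$, and only $O(X/\sqrt{\log N})$ elements of $V$ have
no prime factor in $S$.

For each $r\in S$ fix a step with this label that offers $r$, and let $M_r$ be
its mask. By the greedy rule, a multiple of $r$ in $V$ is divisible by a prime
$s\mid M_r$. Here $s\ne r$, and $s>z$ because $\gcd(v,d)=1$. The number of such
elements is at most
\[
\sum_{r\in S}\ \sum_{s\mid M_r,\ s>z}\Bigl(\frac X{rs}+1\Bigr)
\ll XLz^{-1/2}+N^{1/5}=o_*(X).\qedhere
\]
\end{proof}

\subsection{A potential that almost decreases}

Let $P=N^{o(1)}$ be the product of the primes $\le z$. Put
$\chi_p(u)=(p\,\mathbf 1_{p\mid u}-1)/\sqrt{p-1}$ and
$\chi_d=\prod_{p\mid d}\chi_p$. The functions $\chi_d$ with $d\mid P$ are
orthonormal for the uniform probability measure modulo $P$. Define
\begin{equation}\label{eq:kernel}
K(u,v)=\prod_{p\le z}\Bigl(1-\frac{\chi_p(u)\chi_p(v)}{p-1}\Bigr)
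=\sum_{d\mid P}\frac{\mu(d)}{\varphi(d)}\chi_d(u)\chi_d(v).
\end{equation}
The factor at $p$ equals $0$, $p/(p-1)$ or $1-(p-1)^{-2}$ according as $p$
divides both, one or neither of $u,v$. So $K$ is symmetric, has mean $1$ in each
variable, and satisfies $0\le K\ll\log z$. It vanishes if $u,v$ have the same
parity or share a prime $\le z$. Also
\begin{equation}\label{eq:Klower}
K(u,v)\gg1\quad\text{if $u+v$ is odd and $u$ has no odd prime factor $\le z$.}
\end{equation}

Let $U$ be a set of integers in $I$, with $n_0$ even and $n_1$ odd elements.
Its \emph{compression} $\overline U$ consists of the $n_0$ smallest even and
$n_1$ smallest odd integers in $I$. Put $\gamma(U)=n_1-n_0$ and
\[
\Psi(U)=2\sum_{u\in U}u-2\sum_{u\in\overline U}u,\qquad
\Phi(U)=2\sum_{u\in U}(u-y_0)-\sum_{u,v\in U}K(u,v).
\]
Replacing $j$ elements of $\overline U$ of one parity by others of that parity
raises the sum by at least $j^2$. Hence
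\begin{equation}\label{eq:compress}
|U\mathbin\triangle\overline U|^2\ll\Psi(U).
\end{equation}

\begin{lemma}[Spectral gap]\label{lem:gap}
We have $|\Phi-2\gamma^2-\Psi|\le\frac12\Psi+O(PX)$.
\end{lemma}
\begin{proof}
Put $c_d=\sum_{u\in U}\chi_d(u)$, so that $c_1=n_0+n_1$ and $c_2=-\gamma$.
Summing over $\overline U$ gives
\[
2\sum_{u\in U}(u-y_0)=\Psi+2n_0^2+2n_1^2+O(X)=\Psi+c_1^2+c_2^2+O(X).
\]
If $U$ has $b_r$ elements in the class $r$ modulo $P$, the left side is at least
$P\sum_rb_r(b_r-1)$. By Bessel's inequality this is at least
$\sum_{d\mid P}c_d^2-O(PX)$. Thus $\sum_{d>2}c_d^2\le\Psi+O(PX)$. On the other
hand, \eqref{eq:kernel} gives
\[
\Phi=\Psi+2c_2^2-\sum_{d\mid P,\ d>2}\frac{\mu(d)}{\varphi(d)}c_d^2+O(X),
\]
and $\varphi(d)\ge2$ for $d>2$.
\end{proof}

For a regular step put
\[
\delta_k=\sum_{v\in U_{k-1}\cap I,\ v>a_k}K(a_{k-1},v)\ge0.
\]

\begin{lemma}[Decrease of the potential]\label{lem:energy}
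Let $t\le t'\le10N$, and suppose that all but $o_*(X)$ terms with index in
$(t,t']$ lie in $I$. Then
\[
\Phi(U_{t'}\cap I)-\Phi(U_t\cap I)
=-2\sum_{\substack{t<k\le t'\\k\ \mathrm{regular}}}\delta_k+o_*(X^2).
\]
\end{lemma}
\begin{proof}
Selecting $a_k\in I$ changes $\Phi$ by
$2(a_k-y_0)-2\sum_{v\in U_k\cap I}K(a_k,v)$. Both parts are $O(X\log z)$. Pair
the first part at index $k$ with the second at index $k-1$. All but $o_*(X)$
steps are regular, so the total change is
\[
2\sum_{k\ \mathrm{regular}}\Bigl(a_k-y_0-\sum_{v\in U_{k-1}\cap I}K(a_{k-1},v)\Bigr)
+o_*(X^2).
\]
Since $K$ has mean $1$, we have
$a_k-y_0=\sum_{v\in I,\,v<a_k}K(a_{k-1},v)+O(P)$. The bracket is therefore
$-\delta_k+O(m_k\log z+P)$, and Lemma~\ref{lem:missed} finishes the proof.
\end{proof}

\begin{proposition}[Bulk law]\label{prop:bulk}
For $t\le N$, the set $U_t$ differs from the set of positive integers $\le t$ in
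$o_*(N)$ elements. In particular $g(N)=o_*(N)$.
\end{proposition}
\begin{proof}
Take $I=(0,NL^3]$. Lemmas~\ref{lem:large} and \ref{lem:energy} give
$\Phi(U_t\cap I)\le o_*(N^2)$. By Lemma~\ref{lem:gap}, $\Psi=o_*(N^2)$ and
$\gamma=o_*(N)$. Since $|U_t\cap I|=t-o_*(N)$, the claim follows from
\eqref{eq:compress}.
\end{proof}

\section{Even numbers, primes and geysers}\label{sec:primes}

\begin{lemma}[Even numbers are not late]\label{lem:even}
Fix $A$. For large $N$, every even $m\le N-N/L^A$ lies in $U_N$.
\end{lemma}
\begin{proof}
Let $J=(N-N/L^A,N)$. By Proposition~\ref{prop:bulk}, the terms with index in $J$
are the integers of $J$, up to $o_*(N)$ exceptions. So $\gg N/L^{A+1}$ of them
are coprime to $m$, and hence odd. Only $o_*(N)$ of them are at most $m$, and
there are $o_*(N)$ odd pairs. Thus some $k\in J$ has $a_{k-1}$ even,
$\gcd(a_k,m)=1$ and $a_{k+1}>m$. The greedy rule gives $m\in U_k$.
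\end{proof}

\begin{proposition}[Entry of a prime]\label{prop:primes}
Every sufficiently large prime $p$ debuts as $a_k=2p$ with $k\sim2p$. Then
$a_{k+2}=p$ and $a_{k+4}=\kappa p$, where $\kappa$ is the least integer $\ge3$
coprime to $a_{k+3}$. This $\kappa$ is $4$ or an odd prime, and
$\kappa\ll\log p$.
\end{proposition}
\begin{proof}
Let $a_k=bp$ be the debut, and take $N=k$. Since $2p\notin U_{k-1}$,
Lemma~\ref{lem:even} gives $2p\ge(1-o(1))k$. By Lemma~\ref{lem:forced}, $U_k$
has $\gg p/L^2\gg k/L^2$ elements between $(1-1/L)bp$ and $bp$. By
Proposition~\ref{prop:bulk} they cannot all exceed $k$, so $bp\le(1+o(1))k$.
Thus $b=2$ and $k\sim2p$.

The term $a_{k+1}$ is coprime to $2p$, so $p$ is a candidate at step $k+2$. All
even numbers below $p$ have been used, by Lemma~\ref{lem:even}. Hence
$a_{k+2}=p$. The candidates at step $k+4$ are the numbers $up$ with $u\ge3$
coprime to $a_{k+3}$. The least such $u$ is $4$ or an odd prime. Every smaller
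odd prime divides $a_{k+3}\le k^3$, so $\kappa\ll\log k$.
\end{proof}

From now on, statements about the form of a prime term or a geyser tacitly
exclude the finitely many exceptions to this proposition. They contribute
$O(1)$ to any count.

\begin{lemma}[Geysers are sparse]\label{lem:geysers}
\leavevmode
\begin{enumerate}
\item[(a)] A window of length $X$ contains $O(XL/\log N)$ integers that are not
ordinary, and $O(1+X/(r\log N))$ geysers divisible by a given prime $r$.
\item[(b)] Only $O(N/\log^{100}N)$ geysers in $U_{10N}$ have $\kappa>L^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By (S1), each $\kappa\ll\log N$ gives $O(X/(\kappa\log N))$ numbers
$\kappa p$ in the window. If $r\mid\kappa p$, then either $r$ determines
$\kappa$, or $p=r$, which accounts for one geyser.

(b) The mask of such a geyser is divisible by the product
$Q=\exp((1+o(1))L^2)$ of the odd primes $\le L^2$. It is itself the value of a
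step whose mask is prime. Assign it to a prime $b$ that divides it and is
offered at that step, and let $x_b$ be the largest number assigned to $b$. As
the mask at the selection of $x_b$ is prime, at least half of the multiples of
$b$ up to $x_b$ lie in $U_{10N}$. Hence $\sum_bx_b/b\ll N\log N$. The number of
geysers in question is at most
\[
\sum_b\frac{x_b}{\operatorname{lcm}(b,Q)}\le\frac{L^2}Q\sum_b\frac{x_b}b
\ll\frac N{\log^{100}N}.\qedhere
\]
\end{proof}

\section{Excluding early terms}\label{sec:ceiling}

The next result has two versions. The second is obtained by including the words
in brackets.

\begin{proposition}[Ceiling]\label{prop:ceiling}
Fix $A$. Let $t\le4N$, $N/\log N\le W\le N$, $\Delta=W/L^A$ and
$\Delta\le y\le5N$. Let $\cT$ be the set of steps $k\le t$ with $a_k>y$ that
have a composite parent \textup{[}and an odd mask\textup{]}. Suppose that
\begin{enumerate}
\item[(i)] the parents of steps in $\cT$, other than geysers, are $O(N)$ and lie
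in one interval of length $O(W)$;
\item[(ii)] $U_t$ contains $o_*(W)$ \textup{[}even\textup{]} integers of
$(y,y+\Delta]$.
\end{enumerate}
Then $a_k\le y+\Delta$ for all $k\in\cT$, provided $N$ is large.
\end{proposition}
\begin{proof}
Put $\Delta'=\Delta/L^2$ and $y_j=y+j\Delta'$. Let $\nu_j$ count the steps in
$\cT$ with value above $y_j$. Let $R_j$ be the set of primes offered at them,
and put $\sigma_j=\sigma(R_j\cap[1,N^{0.6}])$. These quantities decrease with
$j$. We show that $\nu_j=0$ for some $j=O(L)$.

Let $r\in R_{j+1}$ with $r\le N/\log^{10}N$. By Lemmas~\ref{lem:forced} and
\ref{lem:geysers}(a), the set $U_t\cap(y_j,y_{j+1}]$ contains
\begin{equation}\label{eq:supply}
\gg\Delta'/(rL)\quad\text{[even] multiples of $r$ that are not geysers.}
\end{equation}
All of these are values of steps counted by $\nu_j$.

\step{Step 1: small primes disappear.}
By \eqref{eq:supply}, Lemma~\ref{lem:sparse}(a) and (ii), we have
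$\sigma_1=o_*(1)$ and $\sigma_{j+1}\ll L^2\nu_j/\Delta'$. The parents of the
steps counted by $\nu_j$ are distinct composite numbers with all prime factors
in $R_j$. For $j\ge1$ this set has no prime $\le L^2$. So (i) and
Lemmas~\ref{lem:sparse}(b) and \ref{lem:geysers}(b) give
\[
\nu_j\ll\frac{\sigma_jW}{\log N}+\frac N{\log^{100}N},\qquad\text{whence}\qquad
\sigma_{j+1}\le\frac{\sigma_j}{\sqrt{\log N}}+\frac1{\log^{97}N}.
\]
Thus $\sigma_{101}\le\log^{-49}N$ and $\nu_{101}\le N/\log^{49}N$.

\step{Step 2: quadratic decay.}
For $j\ge101$, every prime in $R_j$ is at least $\log^{49}N$. None of the
parents is then a geyser, so they are composite numbers of size $O(N)$. It
follows that every prime in $R_j$ is below $N/\log^{10}N$, and that
$\nu_j\ll N\sigma(R_j)^2$. Summing \eqref{eq:supply} over all of $R_{j+1}$ gives
$\sigma(R_{j+1})\ll\nu_j(\log N)/\Delta'$. Therefore
\[
\frac{\nu_{j+1}\log^7N}N\le\Bigl(\frac{\nu_j\log^7N}N\Bigr)^2,
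\]
and $\nu_j<1$ after $O(L)$ more iterations.
\end{proof}

\begin{corollary}[First-order ceiling]\label{cor:ceiling}
Every ordinary element of $U_N$ is at most $N+o_*(N)$.
\end{corollary}
\begin{proof}
Let $X\le N^3$ be the maximum of $N$ and the ordinary elements of $U_N$. Apply
Proposition~\ref{prop:ceiling} with $X$ in place of both $N$ and $W$, at time
$t=N$, with $y=N+\Delta$. Condition (i) holds with the interval $(0,X]$, and
(ii) follows from Proposition~\ref{prop:bulk}. Hence $X\le N+2X/L^A$ for every
fixed $A$.
\end{proof}

\section{Excluding late composite numbers}\label{sec:floor}

Put $e(t)=t-t/(2\log N)$.

\begin{proposition}[Floor]\label{prop:floor}
Let $N$ be large and $N/\log^2N\le\Delta\le N/L$. Suppose that
\begin{enumerate}
\item[(i)] every even ordinary term with $k\le2N$ satisfies
$|a_k-e(k)|\le\Delta$;
\item[(ii)] every time interval of length $\Delta$ in $[1,2N]$ contains at most
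$\Delta/L^2$ odd pairs.
\end{enumerate}
Then every composite term with $k\le N$ satisfies $a_k\ge e(k)-O(\Delta)$.
\end{proposition}

We assume (i) and (ii) until the proposition is proved. Fix $1\le y\le N$. For
$0\le i\le201$ choose integers $t_i$ with $e(t_i)=y+20(i+1)\Delta+O(1)$. Let
$\cH_i$ be the set of composite numbers $\le y$ outside $U_{t_i}$, and put
$h_i=|\cH_i|$. It suffices to prove $h_{201}=0$. For $i\ge1$, \emph{round $i$}
is the time interval $(t_{i-1},t_i]$, and
\[
I_i=\bigl(e(t_{i-1})+2\Delta,\ e(t_i)-2\Delta\bigr].
\]

By Lemma~\ref{lem:even}, every even number $\le3N/2$ occurs by time $2N$. An
even geyser has the form $4p$ and occurs at a time $\sim2p$. So (i) has two
consequences. All members of $\cH_0$ are odd. Every multiple of $8$ in $I_i$
occurs in round $i$ and is the parent of a step in round $i$.

\subsection{Blocking masks}

A \emph{descent} in round $i$ is a step of that round with parent above $y$ and
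value in $\cH_{i-1}$. An odd $d$ with $1<d\le N^{0.99}$ is \emph{heavy} in round
$i$ if every multiple of $8d$ in $I_i$ is the parent of a descent. Otherwise it
is \emph{light}.

\begin{lemma}[Heavy and light divisors]\label{lem:block}
Suppose that each member of $\cH_{i-1}$ is divisible by one of $V\ge1$ given
primes. Then the following hold in round $i$.
\begin{enumerate}
\item[(a)] Every heavy $d$ is at least $N^{1-o(1)}/V$, and at most $VN^{o(1)}$
positive integers $\le N$ have a heavy prime factor.
\item[(b)] For light $d$ there is $M_d\le N^3$, coprime to $d$, that shares a
prime with every multiple of $d$ in $\cH_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
From a descent $k$, follow $a_k,a_{k+2},\ldots$ to the first term outside
$\cH_{i-1}$. Its index is below $10N$. It has an odd parent, so it is not prime,
and therefore it exceeds $y$. Distinct descents lead in this way to distinct
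up-crossings of $y$ with parent in $\cH_{i-1}$. By Lemma~\ref{lem:cross} there
are at most $VN^{o(1)}$ descents. A heavy $d$ divides the parents of
$\gg\Delta/d$ of them, and each parent has $N^{o(1)}$ prime factors. So the
heavy primes have reciprocal sum at most $VN^{-1+o(1)}$, and (a) follows.

If $d$ is light, some multiple of $8d$ is the parent of a step in round $i$ with
value outside $\cH_{i-1}$. This value is not prime, because the parent is not of
the form $2p$. So it exceeds $y$, and by the greedy rule the mask of that step
serves as $M_d$.
\end{proof}

The last case of the next proof uses the maximizing device familiar from the
sunflower problem \cite{alwz}.

\begin{lemma}[A power saving]\label{lem:power}
We have $h_1\le N^{0.98+o(1)}$.
\end{lemma}
\begin{proof}
In round $1$ we may take $V\le\sqrt N$, so every odd $d$ with $1<d\le N^{0.4}$
is light. Put $Z=\log^4N$. For $m\in\cH_1$, let $d_0(m)$ be its $Z$-smooth part
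if that exceeds $1$, and its least prime factor otherwise.

The members whose $Z$-smooth part exceeds $N^{0.1}$ number at most
\[
N\cdot N^{-0.1/5}\prod_{p\le Z}(1-p^{-4/5})^{-1}=N^{0.98+o(1)}.
\]
Next consider members with least prime factor $q>N^{0.1}$. Heavy $q$ account for
at most $N^{1/2+o(1)}$ of them. If $q$ is light, the member is divisible by $qs$
for a prime $s\mid M_q$ with $s>q$. These number at most
$N^{1+o(1)}\sum_{q>N^{0.1}}q^{-2}\le N^{0.9+o(1)}$.

Finally fix $d_0\le N^{0.1}$, and let $\cC$ be the class of members with
$d_0(m)=d_0$, assumed nonempty. Write $\cC_d$ for the multiples of $d$ in $\cC$.
Choose a multiple $d$ of $d_0$ that maximizes $\sqrt d\,|\cC_d|$. If
$d\le N^{0.4}$, each member of $\cC_d$ is divisible by a prime $s\mid M_d$. As
$s\nmid d$, we have $s>Z$. Maximality then gives
\[
|\cC_d|\le\sum_{s\mid M_d,\ s>Z}|\cC_{ds}|\ll Z^{-1/2}(\log N)\,|\cC_d|,
\]
which is impossible. So $d>N^{0.4}$, and
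$|\cC|\le\sqrt d\,|\cC_d|\le N/\sqrt d\le N^{0.8}$. These classes contribute at
most $N^{0.9}$.
\end{proof}

\subsection{Transitions created by one missing number}

Given $m$, call a term \emph{covered} if it shares a prime with $m$, and
\emph{free} otherwise, as in \cite{nichols}. While $m$ is unused, a covered
parent and a free mask force a value at most $m$. This observation ends the
proof of surjectivity in \cite{yellowstone}. We need to know that such steps are
frequent.

\begin{lemma}[Many transitions]\label{lem:transitions}
Let $i\ge1$, and let $m\in\cH_i$ have least prime factor $q$. At least
$N^{1-o(1)}/q$ steps of round $i$ have a covered parent and a value in
$\cH_{i-1}$.
\end{lemma}
\begin{proof}
Cut round $i$ into $B$ maximal blocks $(s,s']$, each consisting of covered terms
or of free terms. Then $B/2-O(1)$ steps of the round have a covered parent and a
free mask. Their values are below $m$. Each lies in $\cH_{i-1}$ unless it is a
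prime $p$, in which case the parent is $2p$ and $p\mid m$. Since $q\le\sqrt N$,
it suffices to prove $B\ge N^{1-o(1)}/q$.

\step{Step 1: a clock.}
Put $F(t)=\max\{a_{k+1}:k\le t,\ a_{k-1}\text{ even}\}$. For
$t_{i-1}\le t\le t_i$ we have $|F(t)-e(t)|\le2\Delta$. Indeed, by (ii) one of
the last $\Delta/2$ steps has even parent and even value, and (i) gives the
lower bound. If the upper bound failed, the greedy rule and
Lemma~\ref{lem:forced} would put a multiple of $8$ above $e(t)+\Delta$ into
$U_t$, contrary to (i).

Call $(F(s),F(s')]\cap I_i$ the \emph{range} of the block $(s,s']$. The ranges
partition $I_i$. If a range is nonempty, then $F(s')$ is the value of a step
with even parent whose mask $M$ lies in the block. All even numbers below
$F(s')$ that are coprime to $M$ belong to $U_{s'}$.

\step{Step 2: covered blocks have short ranges.}
Let a covered block have a range of length $x$. The range contains at least
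$cx/L-N^{o(1)}$ multiples of $8$ below $F(s')$ that are coprime to $mM$, where
$c>0$ is absolute. They are free, so they lie in $U_s$. They exceed $F(s)$, so
their parents are odd, and each of them directly follows an odd pair. They occur
in round $i$, so by (ii) there are $O(\Delta/L^2)$ of them over all blocks.
Hence the ranges of the covered blocks have total length
$O(\Delta/L)+BN^{o(1)}$. Either $B\ge N^{1-o(1)}$, and we are done, or the
ranges of the free blocks have total length at least $\Delta$.

\step{Step 3: free blocks force early multiples of $q$.}
In a free block we have $q\nmid M$. A range of length $x$ contains at least
$cx/(qL)-N^{o(1)}$ multiples of $8q$ below $F(s')$ that are coprime to $M$. They
are covered, so each occurs in an earlier covered block $(s_1,s_1']$ of the
round. Each exceeds the corresponding level $Y=F(s_1')$.

If $a_j$ is even and $j<s_1'$, then $a_{j+2}\le Y$. Thus two even terms above
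$Y$ in that block, at indices of equal parity, are separated by an up-crossing
of $Y$ with a covered parent. Lemma~\ref{lem:cross}, applied to each prime
factor of $m$, shows that the block has at most $N^{o(1)}$ even terms above $Y$.
Summing over the blocks gives $\Delta/(qL)\le BN^{o(1)}$, as required.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:floor}]
Let $2\le i\le200$, and suppose $\cH_i\ne\varnothing$. By
Lemmas~\ref{lem:power} and \ref{lem:transitions}, every member of $\cH_i$ has
least prime factor at least $N^{0.01}$. All its prime factors are therefore at
most $N^{0.99}$.

Choose $m_1,\ldots,m_n\in\cH_i$ in turn, for as long as possible: $m_j$ is
coprime to the earlier choices, and subject to this its least prime factor $q_j$
is minimal. Every $m\in\cH_i$ shares a prime $s$ with some $m_j$. For the first
such $j$, all prime factors of $m$ are at least $q_j$.

A term shares a prime with at most $N^{o(1)}$ of the $m_j$. So
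Lemma~\ref{lem:transitions} gives
\[
\sum_j\frac1{q_j}\le h_{i-1}N^{-1+o(1)},\qquad\text{and hence}\qquad
n\le h_{i-1}N^{-1/2+o(1)}.
\]
Apply Lemma~\ref{lem:block} in round $i+1$, with the $V\le nN^{o(1)}$ primes
dividing the $m_j$. At most $nN^{o(1)}$ members of $\cH_{i+1}$ have $s$ heavy.
Each of the others is divisible by $ss'$, where $s'$ is a prime factor of $M_s$
and $s,s'\ge q_j$. Therefore
\[
h_{i+1}\le nN^{o(1)}+N^{1+o(1)}\sum_jq_j^{-2}\le h_{i-1}N^{-0.01+o(1)}.
\]
Using this for $i=2,4,\ldots,200$ gives $h_{201}<1$.
\end{proof}

Let $D(N)$ be the maximum of $|a_k-k|$ over the ordinary terms with $k\le N$.

\begin{corollary}[First-order law]\label{cor:first}
We have $D(N)=o_*(N)$.
\end{corollary}
\begin{proof}
Corollary~\ref{cor:ceiling} gives the upper bound for $a_k$. Together with
Lemma~\ref{lem:even} and Proposition~\ref{prop:bulk}, it verifies the hypotheses
of Proposition~\ref{prop:floor} with $\Delta=N/L^A$, for any fixed $A$.
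\end{proof}

\section{The even and odd fronts}\label{sec:fronts}

\subsection{Position of the fronts}

From now on $W=\max(D(4N),N/\log N)$, so $W=o_*(N)$. All times in this section
are at most $3N$. Let $\tU_t$ consist of the ordinary elements of $U_t$ and the
positive integers $\le t$ that are not ordinary. By Corollary~\ref{cor:first},
ordinary numbers $\le3N$ occur by time $4N$. Hence
\begin{equation}\label{eq:sandwich}
\mathbb Z\cap(0,t-W)\subset\tU_t\subset(0,t+W].
\end{equation}
The \emph{fronts} $E_t$ and $C_t$ are twice the numbers of even and of odd
elements of $\tU_t$. Both are within $W+2$ of $t$. Let $x(t)$ count the even
geysers in $U_t$ that exceed $t$.

\begin{lemma}[Counting the fronts]\label{lem:count}
The numbers of primes and of geysers in $U_t$ are both $t/(2\log N)+o_*(W)$, and
\[
E_t=t-g(t)-2x(t)+O(1),\qquad C_t=t+g(t)+2x(t)+2\Gamma(t)+o_*(W).
\]
\end{lemma}
\begin{proof}
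The prime $p$ and its geyser occur two and four steps after the ordinary term
$2p$. So both counts are $\pi(t/2+O(W))+O(1)$. The first assertion follows,
because $\pi(u)=u/\log N+O(N/\log^2N)$ for $u\le4N$.

Every geyser $\le t$ lies in $U_t$, with $O(1)$ exceptions. To pass from $U_t$
to $\tU_t$ we therefore add $t/(2\log N)+o_*(W)$ primes and remove
$t/(2\log N)-\Gamma(t)+o_*(W)$ geysers, of which $x(t)$ are even. Finally, $U_t$
has $(t-g(t))/2+O(1)$ even and $(t+g(t))/2+O(1)$ odd elements.
\end{proof}

Call an interval \emph{short} if its length is at most $WL^{O(1)}$. By
Lemmas~\ref{lem:geysers}(a) and \ref{lem:count}, a short interval of values
contains $o_*(W)$ integers that are not ordinary, and a short interval of times
contains $o_*(W)$ terms that are not ordinary. In particular, $x$ and $\Gamma$
vary by $o_*(W)$ on a short interval. Since $g$ is nondecreasing,
\begin{equation}\label{eq:gapmono}
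C_s-E_s\ge2g(s)-o_*(W),\qquad C_t-E_t\ge C_s-E_s-o_*(W)
\end{equation}
whenever $[s,t]$ is short.

\subsection{Sharpness of the fronts}

\begin{proposition}[Two sharp fronts]\label{prop:fronts}
Let $j_t$ be the size of the symmetric difference between $\tU_t$ and
\[
\{v\ge1: v\text{ even},\ v\le E_t\}\cup\{v\ge1:v\text{ odd},\ v\le C_t\}.
\]
Then $j_t=o_*(W)$.
\end{proposition}
\begin{proof}
Fix $A$, and put $\Delta=W/L^A$ and $H=WL^{10A}$. If $t\le2H$, use
Proposition~\ref{prop:bulk} with $2H$ in place of $N$. Otherwise take the window
$I=(t-H-2W,t+2W]$.

For $t-H\le s\le t$, write $\Phi_s,\Psi_s,\gamma_s$ for the values of
$\Phi,\Psi,\gamma$ at $\tU_s\cap I$. This set differs from $U_s\cap I$ in
$o_*(W)$ elements. So Lemma~\ref{lem:energy} applies to $\Phi_s$ with error
$o_*(W^2)$. We have $\gamma_s=(C_s-E_s)/2+O(1)$. By \eqref{eq:compress} and
\eqref{eq:sandwich},
\begin{equation}\label{eq:psij}
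j_s^2\ll\Psi_s\ll j_sW\ll W^2.
\end{equation}
Thus $\Phi_s=O(W^2)$ by Lemma~\ref{lem:gap}.

\step{Step 1: a quiet stretch.}
By Lemmas~\ref{lem:missed} and \ref{lem:energy}, the sum of $\delta_k+m_k$ over
the regular steps in $(t-H,t]$ is $O(W^2)$. On some subinterval $J$ of length
$10W$ it is $O(W^2L^{-10A})$. Call $k\in J$ \emph{good} if it is regular and
$\delta_k+m_k\le WL^{-4A}$. All but $O(WL^{-6A})$ steps of $J$ are good.

Let $k$ be a good step whose mask has no odd prime factor $\le z$. By
\eqref{eq:Klower} and the definitions of $m_k$ and $\delta_k$,
\begin{equation}\label{eq:snapshot}
\begin{gathered}
\text{among the $v\in I$ of parity opposite to the mask,}\\
v\in U_k\iff v\le a_k,\quad\text{with $O(WL^{-4A})$ exceptions.}
\end{gathered}
\end{equation}

\step{Step 2: both fronts are sharp at one time.}
All ordinary numbers in some interval of length $2W$ occur in the first half of
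$J$. By (S2), $\gg W/\sqrt L$ of them are twice a $z$-rough number. One of these
is the mask of a good step $k$, and \eqref{eq:snapshot} describes the odd
elements of $U_k\cap I$.

Among the next $\Delta$ steps, at least $(\frac12-o(1))\Delta$ are good and have
an odd value above $a_k$. So one of them, $k'$, has $a_{k'}>a_k+\Delta/2$. There
are $\gg\Delta/\sqrt L$ integers in $(a_k,a_k+\Delta/2]$ that are $z$-rough. By
\eqref{eq:snapshot} and the bound on $m_{k'}$, all but $O(WL^{-4A})$ of them lie
in $U_{k'}\setminus U_k$. One of them is therefore the mask of a good step
$s\in(k,k']$, and \eqref{eq:snapshot} describes the even elements of
$U_s\cap I$. As $s-k\le\Delta$, we obtain $j_s\ll\Delta$.

\step{Step 3: sharpness persists.}
Lemma~\ref{lem:energy} gives $\Phi_t\le\Phi_s+o_*(W^2)$, and \eqref{eq:gapmono}
gives $\gamma_t^2\ge\gamma_s^2-o_*(W^2)$. By Lemma~\ref{lem:gap}, up to errors
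$o_*(W^2)$,
\[
\tfrac12\Psi_t\le\Phi_t-2\gamma_t^2\le\Phi_s-2\gamma_s^2\le\tfrac32\Psi_s.
\]
Now \eqref{eq:psij} gives $j_t\ll WL^{-A/2}$, and $A$ is arbitrary.
\end{proof}

\begin{corollary}[Ceilings at the fronts]\label{cor:fronts}
If step $t$ has a composite parent, then $a_t\le C_t+o_*(W)$. If its mask is
also odd, then $a_t\le E_t+o_*(W)$.
\end{corollary}
\begin{proof}
Apply the two versions of Proposition~\ref{prop:ceiling}, with $y=C_t+\Delta$
and $y=E_t+\Delta$. Condition (ii) follows from Proposition~\ref{prop:fronts}
and \eqref{eq:gapmono}. If $t\le10W$, all ordinary parents lie in $(0,11W]$,
which gives (i). If $t>10W$, then $y$ exceeds every prime in $U_t$. A step in
$\cT$ then has an ordinary value, so its index is $t+O(W)$. Its parent, if
ordinary, is also $t+O(W)$, and (i) holds again.
\end{proof}

\subsection{Odd numbers behind their front}

Fix $A$ and put $\Delta=W/L^A$. Let $t^*$ be the first index with
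$g(t^*)\ge10\Delta$. Let $\mathcal L_t$ be the set of odd ordinary numbers
$v\le C_t-16\Delta$ outside $U_t$. By Proposition~\ref{prop:fronts},
$|\mathcal L_t|=o_*(W)$. An odd pair $k$ is \emph{irregular} if $a_k$ is not
prime.

\begin{lemma}[The source of irregular pairs]\label{lem:irregular}
If $t^*\le t\le2N$, then $(t,t+\Delta]$ contains at most $2|\mathcal L_t|+1$
irregular odd pairs.
\end{lemma}
\begin{proof}
Let $k$ be one of them. If its parent is composite, then $a_k$ is ordinary.
Corollary~\ref{cor:fronts}, Lemma~\ref{lem:count} and \eqref{eq:gapmono} give
$a_k\le E_t+2\Delta\le C_t-16\Delta$. So $a_k\in\mathcal L_t$.

Otherwise the terms $a_{k-4},\ldots,a_{k-1}$ are $2p,u,p,u'$, with $u$ and $u'$
odd. A prime term has an even parent and an odd mask, so neither $u$ nor $u'$ is
prime. Hence $k-1$ is an irregular odd pair with a composite parent.
\end{proof}

The bound $|\mathcal L_t|=o_*(W)$ is too weak to compare irregular pairs with
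primes. We gain a factor $\log N$.

\begin{proposition}[Few odd numbers lag]\label{prop:lag}
If $t^*+4\Delta\le t\le2N$, then $|\mathcal L_t|=o_*(W/\log N)$.
\end{proposition}
\begin{proof}
Put $J=(t-4\Delta,t]$ and $y=C_t-16\Delta$. By Lemma~\ref{lem:irregular}, $J$
contains $o_*(W)$ odd pairs. By Lemma~\ref{lem:count}, both fronts therefore
advance at unit speed in $J$, up to $o_*(W)$.

Call a step in $J$ \emph{clean} if its parent is ordinary, its mask is even and
tame, and its value exceeds $y$. The terms in $J$ that are not ordinary, or not
tame, or odd and at most $y$, number $o_*(W)$. Apply
Proposition~\ref{prop:fronts} at times $t-4\Delta$ and $t-\Delta$. With $o_*(W)$
exceptions, every even number in $I_E=(E_t-3\Delta,E_t-2\Delta]$ is the mask of
a clean step, and every odd number in $I_C=(C_t-3\Delta,C_t-2\Delta]$ is the
parent of one. By the greedy rule, a member of $\mathcal L_t$ that shares a
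prime with the parent of a clean step also shares a prime with its mask. These
parents, and $\mathcal L_t$ itself, lie within $O(W)$ of $t$.

\step{Step 1: a sieve bound.}
Put $Z=\log^{10}N$. By (S2), $\gg\Delta/L$ clean steps have a mask that is twice
a $Z$-rough number. Let $S$ be the set of primes $\le N^{1/10}$ offered at these
steps. Applying (S1) to their parents, as in Lemma~\ref{lem:missed}, gives
\[
\theta:=\Pi(S)\ll L^{A+1}/\log N.
\]
A member of $\mathcal L_t$ divisible by $r\in S$ is divisible by $rs$, where
$s>Z$ is a prime factor of a mask depending only on $r$. Such members number
$O(WL(\log N)/Z+N^{1/5})=o_*(W/\log N)$. Let $\mathcal L'$ be the set of the
others. By (S1),
\begin{equation}\label{eq:majorant}
\#\{v\in\mathcal L':d\mid v\}\ll\theta W/d\qquad(d\le N^{0.7}).
\end{equation}
It remains to prove $|\mathcal L'|=o_*(\theta W)$.

\step{Step 2: keys that divide no clean parent.}
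A member whose $z$-smooth part exceeds $\Lambda$ has a $z$-smooth divisor in
$(\Lambda,\Lambda z]$. By \eqref{eq:rankin} and \eqref{eq:majorant}, such
members number $o_*(\theta W)$. Give each remaining member a \emph{key} $d$: its
$z$-smooth part if that exceeds $1$, and its least prime factor otherwise. Keys
are odd and at most $2\sqrt N$, and their reciprocal sum is $O(L)$.

Call a key \emph{bad} if it divides the parent of no clean step. A bad
$z$-smooth key $d$ is the $z$-smooth part of $\gg\Delta/(d\sqrt L)$ integers in
$I_C$. All of these are among the $o_*(W)$ exceptions, so such keys have
reciprocal sum $o_*(1)$. The same holds for bad prime keys, by
Lemma~\ref{lem:sparse}(a) applied to the exceptions in $I_C$. By
\eqref{eq:majorant}, $o_*(\theta W)$ members have a bad key.

\step{Step 3: the other keys.}
For any other key $d$, fix a clean step whose parent is divisible by $d$. A
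member with key $d$ is divisible by a prime factor $s$ of its mask. Here
$s\nmid d$, so $s>z$. Use \eqref{eq:majorant} and tameness when $s\le N^{0.1}$,
and the trivial bound $O(W/(ds)+1)$ otherwise. Summed over the keys, the count
is $O(\theta WLz^{-1/2})+N^{0.9+o(1)}=o_*(\theta W)$.
\end{proof}

\begin{corollary}[Location of the fronts]\label{cor:location}
There are $o_*(W)$ irregular odd pairs up to time $2N$. For $t\le2N$,
\[
g(t)=\frac t{2\log N}+o_*(W),\qquad E_t=e(t)+o_*(W),
\]
\[
C_t=t+\frac t{2\log N}+2\Gamma(t)+o_*(W).
\]
\end{corollary}
\begin{proof}
There are $O(\Delta)$ odd pairs up to time $t^*+4\Delta$. Cover the remaining
time, if any, by $O(N/\Delta)$ intervals of length $\Delta$. By
Lemma~\ref{lem:irregular} and Proposition~\ref{prop:lag}, they contain
$o_*(N/\log N)$ irregular pairs in all. As $A$ is arbitrary, the first assertion
follows.

Every prime term ends an odd pair, which gives the formula for $g$. An even
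geyser at index $k$ makes $k-1$ an irregular odd pair, so $x(t)=o_*(W)$. Now use
Lemma~\ref{lem:count}.
\end{proof}

\section{From the fronts to the growth law}\label{sec:end}

\begin{lemma}[All ordinary terms lie between the fronts]\label{lem:between}
Every ordinary term with $k\le N$ satisfies
$e(k)-o_*(W)\le a_k\le C_k+o_*(W)$. If it is even, then $a_k=e(k)+o_*(W)$.
\end{lemma}
\begin{proof}
The upper bounds hold for all $k\le2N$, by Corollaries~\ref{cor:fronts} and
\ref{cor:location}. Fix $A$ and put $\Delta=W/L^A$. By
Corollary~\ref{cor:location}, a time interval of length $\Delta$ in $[1,2N]$
contains $o_*(W)$ odd pairs.

Let $t\le2N$, and let $m\le E_t-2\Delta$ be a positive even number. By
Proposition~\ref{prop:fronts}, all but $o_*(W)$ odd numbers in
$(C_t-\Delta,C_t]$ occur during $(t-\Delta,t)$. Among them, $\gg\Delta/L$ are
coprime to $m$. Only $o_*(W)$ terms in this period are at most $m$. So some step
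$k\le t$ has an even parent, a mask coprime to $m$, and a value above $m$. Hence
$m\in U_t$.

This proves $a_k=e(k)+o_*(W)$ for even ordinary terms with $k\le2N$. Both
hypotheses of Proposition~\ref{prop:floor} now hold with $\Delta=W/L^A$, for
every fixed $A$. That proposition gives the remaining lower bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part 1 is Proposition~\ref{prop:primes}, together with the increasing order of
debuts in Lemma~\ref{lem:debut}.

Since $\Gamma(N)\le\pi(N/3)+O(1)$, Corollary~\ref{cor:location} and
Lemma~\ref{lem:between} give, for all large $N$,
\[
D(N)\le\frac{2N}{\log N}+\frac1{10}\max\Bigl(D(4N),\frac N{\log N}\Bigr).
\]
Put $u(N)=D(N)(\log N)/N$. Then $u(N)\le3+\frac12u(4N)$, while $u(N)\le\log N$
by Corollary~\ref{cor:first}. Iterating gives $u(N)\le6+2^{-j}\log(4^jN)$ for
every $j$. Thus $u(N)\le6$, and
\[
W\le6N/\log N.
\]
Every error $o_*(W)$ above is therefore $o_*(N/\log N)$.

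Part 2 follows from Lemma~\ref{lem:between} and Corollary~\ref{cor:location}
with $k=N=n$. Part 4 is the first assertion of Corollary~\ref{cor:location}.

For part 3, take $\Delta=W/L^{A+1}$. By Corollary~\ref{cor:location},
$t^*<N/3$. Cover $(N/2,N]$ by $O(N/\Delta)$ intervals $(t,t+\Delta]$. An odd
ordinary term $a_n$ in such an interval either lies in $\mathcal L_t$ or exceeds
$C_t-16\Delta\ge f_C(n)-\varepsilon(n)$. By Proposition~\ref{prop:lag}, the
first alternative occurs $o_*(N/\log N)$ times in all. Part 2 supplies the upper
bound for $a_n$, and summing over dyadic ranges completes the proof.
\end{proof}

\section*{Declaration of AI Use}
The proofs and text of this paper were produced by Claude, an AI system made by
Anthropic. No step relies on machine computation.

\end{document}
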